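\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Degrees of Freedom of the Three-User Interference Channel and the X Channel with Delayed State Information at the Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-user Gaussian interference channel with delayed state information at the transmitters is shown to have exactly $9/7$ degrees of freedom. The degrees of freedom region of the two-user X channel is also determined, and its largest sum is $6/5$. The fading may have memory, the delays may differ between the transmitters, and the state is known at the receivers. The upper bounds hold for arbitrary codes. They follow from an inequality for the fading multiple-access channel that was conjectured by Lashgari, Avestimehr, and Suh. The value $9/7$ is achieved by a new recursive alignment scheme.
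\end{abstract}

\section{INTRODUCTION}

A wireless transmitter usually learns the channel gains from feedback, and the gains have changed by the time the feedback arrives. With a single receiver, such delayed channel state information (CSI) is useful as a prediction of the present state. With several receivers it has a second use. It tells a transmitter what the unintended receivers have already overheard, so that later signals can be made to repeat old interference.

This second use is harder to exploit when the transmitters are separate. A receiver overhears a mixture of several signals, and no transmitter can reproduce that mixture. We wish to know exactly how much delayed CSI is worth in this situation. We measure its worth by the degrees of freedom (DoF), the coefficient of $\log P$ in the capacity at large power $P$.

We first review the earlier work. Goldsmith and Varaiya \cite{GV} found the capacity of the fading channel with instantaneous CSI, and Viswanathan \cite{Vis} treated Markov channels with delayed CSI. Basher, Shirazi, and Permuter \cite{BSP} found the capacity region of the finite-state Markov multiple-access channel (MAC) with unequal delays, and applied it to the fading MAC. They proposed their result as a step toward general networks with delayed CSI. For one multiple-antenna transmitter and several receivers, Maddah-Ali and Tse \cite{MAT} showed that delayed CSI increases the DoF even when the fading is independent over time.

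The two basic networks with separate single-antenna transmitters are the three-user interference channel and the two-user X channel. With instantaneous CSI they have $3/2$ and $4/3$ DoF, respectively \cite{CJ,JS}. With delayed CSI, Maleki, Jafar, and Shamai \cite{MJS} achieved $9/8$ and $8/7$. Ghasemi, Motahari, and Khandani \cite{GMK} achieved $6/5$ on the X channel. On the interference channel, Abdoli, Ghasemi, and Khandani \cite{AGK} achieved $36/31$, and Kang and Choi \cite{KC} reached $6/5$ by pairing time slots with matching states.

The closest work to ours is that of Lashgari, Avestimehr, and Suh \cite{LAS}. They proved that \emph{linear} schemes cannot exceed $6/5$ on the X channel or $9/7$ on the interference channel. Their tool is a bound of $3/2$ on the ratio between the ranks of the signals at two receivers, which was extended to multiple antennas in \cite{KA}. They conjectured that the same ratio bounds the entropies produced by arbitrary codes. To our knowledge, no upper bound for arbitrary codes below the instantaneous-CSI values was known for either network, and the value for the interference channel was unknown even for linear schemes.

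In this work we determine the DoF of both networks. The converse proves the conjecture of \cite{LAS}. Its main step shows that, in every time slot, a receiver can decode both inputs down to a certain random resolution, and that all signal levels below this resolution are filled with new information. The achievability for the interference channel builds the signals of each round from the equations overheard in the previous round.

The paper is organized as follows. Section \ref{s:model} defines the model, and Section \ref{s:main} states the results. Sections \ref{s:converse} and \ref{s:ach} give the converse and the achievability for the interference channel. Section \ref{s:examples} contains examples, and Section \ref{s:summary} is a summary. The X channel is treated in Appendix \ref{a:X}.

\section{CHANNEL MODEL AND NOTATION}\label{s:model}

\subsection{Channel Model}

All terminals have one antenna. The output of receiver $i$ at time $t$ is
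\begin{equation}
Y_{i,t}=\sum_j G_{ij,t}X_{j,t}+Z_{i,t},
\end{equation}
where $X_{j,t}\in\C$ is the input of transmitter $j$ and the noises $Z_{i,t}$ are independent $\mathcal{CN}(0,1)$ variables. The state $S_t$ is the matrix of gains $(G_{ij,t})$, and $S^t=(S_1,\dots,S_t)$. The state process, the noises, and the messages are mutually independent. We assume the following, for some finite constants $f$ and $\sigma^2$.
\begin{enumerate}
\item[(A1)] Given $S^{t-1}$ and the other entries of $S_t$, each $G_{ij,t}$ has a density on $\C$ that is bounded by $f$.
\item[(A2)] $\E|G_{ij,t}|^2\le\sigma^2$.
\item[(A3)] The state process is stationary and mixing.
\end{enumerate}
These conditions hold for i.i.d.\ Rayleigh fading and for Gauss--Markov fading. By (A1), every finite collection of gains has a joint density. Assumption (A3) is used only for achievability.

Logarithms are in base $2$. The letter $c$ denotes a finite constant that depends only on $f$ and $\sigma^2$, and it may change from line to line. We write
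\begin{equation}
\lambda(p)=\log\log(4+p),
\end{equation}
which is increasing and concave for $p\ge0$.

\subsection{Code Description}

In the \emph{three-user interference channel}, transmitter $j\in\{1,2,3\}$ has a message $M_j$ of rate $R_j$ for receiver $j$. In the \emph{X channel}, transmitter $j\in\{1,2\}$ has a message $M_{ij}$ of rate $R_{ij}$ for each receiver $i\in\{1,2\}$. A code of length $n$ with finite delays $d_j\ge1$ consists of
\begin{enumerate}
\item A set of $\lceil 2^{nR}\rceil$ equally likely values for each message of rate $R$.
\item Encoding functions, which give $X_{j,t}$ as an arbitrary measurable function of $S^{t-d_j}$ and the messages of transmitter $j$, subject to
\begin{equation}
\frac1n\sum_{t=1}^n\E|X_{j,t}|^2\le P.
\end{equation}
\item A decoding function for each receiver $i$, which maps $(Y_i^n,S^n)$ to an estimate of its messages.
\end{enumerate}
A rate tuple is \emph{achievable} if there are codes whose average probability of error tends to zero as $n\to\infty$. The sum capacity $C_\Sigma(P)$ is the supremum of the achievable sum rates. The \emph{DoF region} is the closure of the set of limits $\lim_{P\to\infty}\mathbf R(P)/\log P$, where $\mathbf R(P)$ is achievable with power $P$.

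\section{MAIN RESULTS}\label{s:main}

The following results hold for all finite delays $d_j\ge1$.

\begin{theorem}\label{t:IC}\emph{(Three-user interference channel with delayed CSI)}\\
The sum capacity satisfies
\begin{equation}
\lim_{P\to\infty}\frac{C_\Sigma(P)}{\log P}=\frac97 .
\end{equation}
Moreover, $C_\Sigma(P)\le\frac97\log P+6\log\log P+c$ for $P\ge4$, and the point $(\frac37,\frac37,\frac37)$ is in the DoF region.
\end{theorem}

The proof is given in Sections \ref{s:converse} and \ref{s:ach}. For the X channel we obtain the whole region.

\begin{theorem}\label{t:X}\emph{(X channel with delayed CSI)}\\
The DoF region is the set of nonnegative $(\eta_{11},\eta_{12},\eta_{21},\eta_{22})$ that satisfy
\begin{align}
\eta_{11}+\eta_{12}+\max\left\{\eta_{21},\ \eta_{22},\ \tfrac23(\eta_{21}+\eta_{22})\right\}&\le1,\label{e:X1}\\
\eta_{21}+\eta_{22}+\max\left\{\eta_{11},\ \eta_{12},\ \tfrac23(\eta_{11}+\eta_{12})\right\}&\le1.\label{e:X2}
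\end{align}
The sum capacity satisfies $C_\Sigma(P)/\log P\to6/5$.
\end{theorem}

Both converses rest on an inequality for a two-user MAC whose inputs are heard by two receivers. Fix two transmitters, labeled $1$ and $2$, and two distinct receivers. Let $g_t,\tilde g_t\in\C^2$ be the corresponding gains in $S_t$. Write $X_t=(X_{1,t},X_{2,t})$, $g\cdot x=g_1x_1+g_2x_2$, and
\begin{equation}
Y_t=g_t\cdot X_t+Z_t,\qquad \tilde Y_t=\tilde g_t\cdot X_t+\tilde Z_t .
\end{equation}

\begin{theorem}\label{t:MAC}\emph{(MAC with delayed CSI and two receivers)}\\
Let $M_1$ and $M_2$ be independent of each other, of the states, and of the noises. Let $X_{j,t}$ be a function of $(M_j,S^{t-1})$, and let $p=\frac1n\sum_t\E\|X_t\|^2$ be finite. Then
\begin{equation}\label{e:ratio}
2I(M_1,M_2;\tilde Y^n|S^n)\le3I(M_1,M_2;Y^n|S^n)+n\big(14\lambda(p)+c\big).
\end{equation}
\end{theorem}

Since $I(M_1,M_2;Y^n|S^n)=h(Y^n|S^n)-n\log\pi e$, the theorem gives $h(\tilde Y^n|S^n)\le\frac32h(Y^n|S^n)+n\,o(\log P)$. This is the inequality conjectured in \cite{LAS}.

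\section{CONVERSE}\label{s:converse}

We first study a single use of the MAC. We then prove Theorem \ref{t:MAC} and deduce the upper bound of Theorem \ref{t:IC}.

\subsection{The Resolution That a Receiver Can Decode}

For an integer $\ell\ge0$, partition $\C$ into a grid of half-open squares of side $2^\ell$. Let $[x]_\ell$ be the center of the square that contains $x$. For $x\in\C^2$ put $[x]_\ell=([x_1]_\ell,[x_2]_\ell)$, so that $\|x-[x]_\ell\|\le2^\ell$.

In the next lemma, $K$ stands for what the receiver knows before the current slot.

\begin{lemma}\label{l:res}
Let $X$ and $g$ be random vectors in $\C^2$ such that $X-K-g$ is a Markov chain, $p=\E\|X\|^2<\infty$, and $\E\|g\|^2\le2\sigma^2$. Suppose that each entry of $g$ has a density bounded by $f$, given $K$ and the other entry. Let $Y=g\cdot X+Z$, where $Z\sim\mathcal{CN}(0,1)$ is independent of $(X,K,g)$. Then there is a nonnegative integer $L$, which is a function of $(X,K)$, such that $W=(L,[X]_L)$ satisfies
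\begin{align}
2\E L&\le I(X;Y|K,g)+2\lambda(p)+c,\label{e:r1}\\
H(L)&\le2\lambda(p)+c,\label{e:r2}\\
H(W|Y,K,g)&\le4\lambda(p)+c.\label{e:r3}
\end{align}
\end{lemma}

The proof begins with a collision estimate of the kind used in the projection theorems of Marstrand, Kaufman, and Falconer and Howroyd \cite{Mar,Kau,FH}, and in the aligned image sets method of Davoodi and Jafar \cite{DJ}. We use the dominant scale in that estimate to define $L$.

\begin{IEEEproof}
Let $\mu$ be the conditional law of $X$ given $K$. Let $B_\ell(x)$ be the closed ball of radius $2^\ell$ around $x$ in $\C^2$. Define $L$ as the smallest $\ell\ge0$ that maximizes
\begin{equation}\label{e:Ldef}
(\ell+1)^2\,4^{-\ell}\,\mu(B_\ell(X)).
\end{equation}
These numbers are eventually positive and tend to zero, so the maximum exists and is positive. Write $I=I(X;Y|K,g)=h(Y|K,g)-\log\pi e$.

\emph{Step 1: A lower bound on $I$.}
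Let $\varphi(z)=\pi^{-1}e^{-|z|^2}$. The density of $Y$ given $(K,g)$ is
\begin{equation*}
q(y|K,g)=\int\varphi(y-g\cdot x')\,\mu(dx').
\end{equation*}
The function $\psi(a)=\E\varphi(a+Z)=(2\pi)^{-1}e^{-|a|^2/2}$ is at most $1$ and has integral $1$.

For $\Delta\in\C^2\setminus\{0\}$, choose $j$ with $|\Delta_j|^2\ge\|\Delta\|^2/2$. By conditioning on the other entry of $g$, we see that the density of $g\cdot\Delta$ given $K$ is at most $2f/\|\Delta\|^2$. Therefore
\begin{equation}\label{e:kernel}
\E[\psi(g\cdot\Delta)|K]\le c\min\{1,\|\Delta\|^{-2}\}.
\end{equation}
It follows that
\begin{align*}
\E[q(Y|K,g)|X,K]
&\stackrel{(a)}\le c\int\min\{1,\|X-x'\|^{-2}\}\,\mu(dx')\\
&\stackrel{(b)}\le c\sum_{\ell\ge0}4^{-\ell}\mu(B_\ell(X))\\
&\stackrel{(c)}\le c\,(L+1)^2\,4^{-L}\mu(B_L(X)),
\end{align*}
where\\
(a) follows from (\ref{e:kernel}) and the Markov chain $X-K-g$.\\
(b) holds because the integrand is at most $4\cdot4^{-\ell}$ for the least $\ell\ge0$ with $x'\in B_\ell(X)$.\\
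(c) follows from the choice of $L$ and $\sum_\ell(\ell+1)^{-2}<\infty$.

Since $h(Y|K,g)=\E[-\log q(Y|K,g)]$, Jensen's inequality gives
\begin{equation}\label{e:Ilow}
I\ge\E\big[2L-2\log(L+1)-\log\mu(B_L(X))\big]-c.
\end{equation}

\emph{Step 2: The size of $L$.}
The Gaussian law maximizes entropy for a given second moment, so
\begin{equation}\label{e:Iup}
I\le\E\log\big(1+\|g\|^2\,\E[\|X\|^2|K]\big)\le\log(1+2\sigma^2)+\log(1+p).
\end{equation}
Here we used $1+ab\le(1+a)(1+b)$ and Jensen's inequality. In (\ref{e:Ilow}) we have $2L-2\log(L+1)\ge L-2$ and $-\log\mu(B_L(X))\ge0$. Hence $\E L\le\log(1+p)+c$, and all three terms in (\ref{e:Ilow}) have finite expectations. In particular,
\begin{equation}\label{e:logL}
\E\log(L+1)\le\log(\E L+1)\le\lambda(p)+c.
\end{equation}
Now (\ref{e:r1}) follows from (\ref{e:Ilow}) and (\ref{e:logL}).

An entropy is at most the cross entropy with any probability mass function. Using the mass function $w(\ell)=6/(\pi^2(\ell+1)^2)$, we get $H(L)\le2\E\log(L+1)+c$. This proves (\ref{e:r2}).

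\emph{Step 3: The entropy of $W$.}
The values of $[x]_\ell$ label the cubes of a grid in $\C^2=\mathbb R^4$. For such a cube $Q$, let $Q^+$ be the union of $Q$ and its $80$ neighbors. For each $\ell$, the numbers $\mu(Q^+)/81$ sum to one. Moreover, $B_\ell(x)\subseteq Q^+$ when $x\in Q$. The cross entropy bound with the mass function $w(\ell)\mu(Q^+)/81$ therefore gives
\begin{equation*}
H(W|K)\le\E\big[2\log(L+1)-\log\mu(B_L(X))\big]+c.
\end{equation*}
Together with (\ref{e:Ilow}) and (\ref{e:logL}), this yields
\begin{equation}\label{e:HW}
H(W|K)\le I-2\E L+4\lambda(p)+c.
\end{equation}

\emph{Step 4: Decoding $W$.}
Given $W$, the vector $X$ lies within distance $2^L$ of a known point. Hence
\begin{equation*}
I(X;Y|W,K,g)\le\E\log(1+4^L\|g\|^2)\le2\E L+c.
\end{equation*}
Since $W$ is a function of $(X,K)$, the chain rule gives $I(W;Y|K,g)\ge I-2\E L-c$. Combining this with (\ref{e:HW}), we obtain
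\begin{equation*}
H(W|Y,K,g)\le H(W|K)-I(W;Y|K,g)\le4\lambda(p)+c,
\end{equation*}
which is (\ref{e:r3}).
\end{IEEEproof}

We also need the standard fact that two receivers learn nearly the same amount from a single transmitter.

\begin{lemma}\label{l:single}
Let $M$ be independent of the states and noises, and let $V_t\in\C$ be a function of $(M,S^n)$. Let $U_t=a_tV_t+Z_t$ and $\tilde U_t=\tilde a_tV_t+\tilde Z_t$, where $a_t$ and $\tilde a_t$ are entries of $S_t$. Then
\begin{equation*}
I(M;\tilde U^n|S^n)\le I(M;U^n|S^n)+cn .
\end{equation*}
\end{lemma}

\begin{IEEEproof}
By the chain rule it suffices to bound $I(M;\tilde U^n|U^n,S^n)$. We have $\tilde U_t-(\tilde a_t/a_t)U_t=\tilde Z_t-(\tilde a_t/a_t)Z_t$, and so
\begin{align*}
I(M;\tilde U^n|U^n,S^n)&\le\sum_t\E\log\big(1+|\tilde a_t/a_t|^2\big)\\
&\le\sum_t\Big(\E\log(1+|\tilde a_t|^2)+\E\log(1+|a_t|^{-2})\Big).
\end{align*}
The two expectations are bounded by (A2) and (A1), respectively.
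\end{IEEEproof}

\subsection{Proof of Theorem \ref{t:MAC}}

\begin{IEEEproof}
Let $M=(M_1,M_2)$ and $K_t=(Y^{t-1},S^{t-1})$. Given $S^{t-1}$, the state $S_t$ is independent of $(X_t,Y^{t-1})$. Hence Lemma \ref{l:res} applies to $(X_t,K_t,g_t)$ and provides $L_t$ and $W_t$.

The sequence $Y^t$ is a function of $(M,Z^t,S^{t-1},g_t)$, and $(M,Z^t)$ is independent of $S^n$. Thus $h(Y_t|Y^{t-1},S^n)=h(Y_t|K_t,g_t)$, and
\begin{equation*}
I(M;Y^n|S^n)=\sum_tI(X_t;Y_t|K_t,g_t).
\end{equation*}
Write $\lambda=\lambda(p)$. Summing (\ref{e:r1})--(\ref{e:r3}) over $t$ and using the concavity of $\lambda(\cdot)$, we get
\begin{align}
2\sum_t\E L_t&\le I(M;Y^n|S^n)+n(2\lambda+c),\label{e:s1}\\
H(L^n)&\le n(2\lambda+c),\label{e:s2}\\
H(W^n|Y^n,S^n)&\le n(4\lambda+c).\label{e:s3}
\end{align}

Let $W_{j,t}=(L_t,[X_{j,t}]_{L_t})$ be the part of $W_t$ that concerns transmitter $j$. Then
\begin{align}
H(W_j^n|S^n)&=I(M_j;W_j^n|S^n)+H(W_j^n|M_j,S^n)\nonumber\\
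&\stackrel{(a)}\le I(M_j;Y^n|S^n)+H(W^n|Y^n,S^n)+H(L^n)\nonumber\\
&\stackrel{(b)}\le I(M_j;Y^n|S^n)+n(6\lambda+c),\label{e:Wj}
\end{align}
where\\
(a) follows from $I(M_j;W_j^n|S^n)\le I(M_j;Y^n,W^n|S^n)$, and from the fact that $W_j^n$ is a function of $(M_j,S^n,L^n)$.\\
(b) follows from (\ref{e:s2}) and (\ref{e:s3}).

We now bound the information at the other receiver in two ways. First,
\begin{align}
I(M;\tilde Y^n|S^n)&\le H(W^n|S^n)+I(M;\tilde Y^n|W^n,S^n)\nonumber\\
&\stackrel{(a)}\le H(W^n|S^n)+\sum_t\E\log\big(1+4^{L_t}\|\tilde g_t\|^2\big)\nonumber\\
&\stackrel{(b)}\le H(W_1^n|S^n)+H(W_2^n|S^n)+2\sum_t\E L_t+cn\nonumber\\
&\stackrel{(c)}\le I(M;Y^n|S^n)+I(M_1;Y^n|S^n)+I(M_2;Y^n|S^n)+n(14\lambda+c),\label{e:first}
\end{align}
where\\
(a) holds because $\tilde Z^n$ is independent of $(M,W^n,S^n)$ and $\|X_t-[X_t]_{L_t}\|\le2^{L_t}$.\\
(b) follows from the subadditivity of entropy and (A2).\\
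(c) follows from (\ref{e:s1}) and (\ref{e:Wj}).

Second,
\begin{align}
I(M;\tilde Y^n|S^n)&\stackrel{(a)}\le I(M_1;\tilde Y^n|M_2,S^n)+I(M_2;\tilde Y^n|M_1,S^n)\nonumber\\
&\stackrel{(b)}\le I(M_1;Y^n|M_2,S^n)+I(M_2;Y^n|M_1,S^n)+cn\nonumber\\
&=2I(M;Y^n|S^n)-I(M_1;Y^n|S^n)-I(M_2;Y^n|S^n)+cn,\label{e:second}
\end{align}
where\\
(a) holds because $M_1$ and $M_2$ are independent given $S^n$.\\
(b) follows from Lemma \ref{l:single}, after the known signal is subtracted.

Adding (\ref{e:first}) and (\ref{e:second}) gives (\ref{e:ratio}).
\end{IEEEproof}

\subsection{Converse of Theorem \ref{t:IC}}

\begin{IEEEproof}
Let $(R_1,R_2,R_3)$ be achievable with power $P\ge4$. Since $d_j\ge1$, each $X_{j,t}$ is a function of $(M_j,S^{t-1})$. Define
\begin{equation*}
\Lambda=I(M_2,M_3;Y_1^n|M_1,S^n),
\end{equation*}
which measures the interference at receiver $1$. By Fano's inequality and the argument of (\ref{e:Iup}),
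\begin{align}
nR_1&\le I(M_1;Y_1^n|S^n)+o(n)\nonumber\\
&=I(M_1,M_2,M_3;Y_1^n|S^n)-\Lambda+o(n)\nonumber\\
&\le n(\log P+c)-\Lambda+o(n).\label{e:R1}
\end{align}
The other two rates satisfy
\begin{align}
n(R_2+R_3)&\stackrel{(a)}\le I(M_2;Y_2^n|M_1,S^n)+I(M_3;Y_3^n|M_1,M_2,S^n)+o(n)\nonumber\\
&\stackrel{(b)}\le I(M_2,M_3;Y_2^n|M_1,S^n)+cn+o(n)\nonumber\\
&\stackrel{(c)}\le\tfrac32\Lambda+n\big(7\lambda(2P)+c\big)+o(n),\label{e:R23}
\end{align}
where\\
(a) follows from Fano's inequality and the independence of the messages.\\
(b) uses Lemma \ref{l:single} to replace $Y_3^n$ by $Y_2^n$, and then the chain rule.\\
(c) is Theorem \ref{t:MAC} for transmitters $2$ and $3$, applied to $Y_1^n$ and $Y_2^n$ with the signal of transmitter $1$ subtracted.

Eliminating $\Lambda$ from (\ref{e:R1}) and (\ref{e:R23}) and letting $n\to\infty$, we obtain
\begin{equation}\label{e:face}
3R_1+2R_2+2R_3\le3\log P+14\log\log P+c.
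\end{equation}
Adding the three cyclic versions of (\ref{e:face}) gives $R_1+R_2+R_3\le\frac97\log P+6\log\log P+c$.
\end{IEEEproof}

\section{PROOF OF THE ACHIEVABILITY OF THEOREM \ref{t:IC}}\label{s:ach}

In a \emph{linear scheme}, each message is represented by finitely many complex symbols. In every slot, each transmitter sends a linear combination of its own symbols, with coefficients that depend only on the states of earlier slots. The scheme is \emph{decodable} if, for Lebesgue-almost all gains, each receiver can recover its symbols as linear combinations of its noiseless outputs. The following standard lemma is proved in Appendix \ref{a:linear}.

\begin{lemma}\label{l:linear}
If a decodable linear scheme uses $\tau$ slots and carries $N_k$ symbols of message $k$, then $(N_k/\tau)_k$ is in the DoF region, for all finite delays.
\end{lemma}

Fix $r\ge1$ and let $N=6r-3$. We construct a decodable scheme that carries $N$ symbols per user in $N+8r=14r-3$ slots. Letting $r\to\infty$ then gives $3/7$ DoF per user.

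The scheme opens with $N$ slots in which all transmitters send new symbols. It continues with $r$ rounds of eight slots. A round delivers nine linear combinations, each to two receivers, by the technique of \cite{GMK,AGK}. The new ingredient is the recursion that selects these combinations. It allows each receiver to use the combinations that it only overhears as well. As in \cite{CJ}, the alignment comes from repeated multiplication by diagonal matrices of gain ratios.

\begin{IEEEproof}
User indices are taken modulo $3$, and the noise is omitted. Transmitter $j$ holds a column vector $m_j\in\C^N$.

\emph{Opening phase}: In slot $t\le N$, each transmitter $j$ sends the $t$th entry of $m_j$. Let $H_{ij}=\mathrm{diag}(G_{ij,1},\dots,G_{ij,N})$, and define the diagonal matrices
\begin{equation*}
T_j=-H_{j-1,j}^{-1}H_{j-1,j+1},\qquad D_j=H_{j-1,j}^{-1}H_{j-1,j-1}.
\end{equation*}
After multiplying its outputs by $H_{j-1,j}^{-1}$, receiver $j-1$ holds
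\begin{equation}\label{e:open}
D_jm_{j-1}+v_j,\qquad\text{where } v_j=m_j-T_jm_{j+1}.
\end{equation}
The vector $v_j$ is the interference at this receiver.

\emph{Round $s$, for $1\le s\le r$}: Transmitter $j$ uses three row vectors $\alpha_{j,s},\alpha'_{j,s},\beta_{j,s}\in\C^N$, which are specified below. It forms the scalars
\begin{equation*}
A_{j,s}=\alpha_{j,s}m_j,\qquad A'_{j,s}=\alpha'_{j,s}m_j,\qquad B_{j,s}=\beta_{j,s}m_j.
\end{equation*}
Each of the three pairs $(j,j+1)$ is given two slots. Transmitter $j$ sends $A_{j,s}$ in the first and $A'_{j,s}$ in the second. Transmitter $j+1$ sends $B_{j+1,s}$ in both, and transmitter $j-1$ is silent.

Let $\rho_{j,s}$ and $\rho'_{j,s}$ be the values of $G_{j-1,j+1}/G_{j-1,j}$ in these two slots. Receiver $j-1$ overhears
\begin{equation}\label{e:over}
O_{j,s}=A_{j,s}+\rho_{j,s}B_{j+1,s},\qquad O'_{j,s}=A'_{j,s}+\rho'_{j,s}B_{j+1,s}.
\end{equation}
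The quantity
\begin{equation}\label{e:Gamma}
\Gamma_{j,s}=\rho'_{j,s}A_{j,s}-\rho_{j,s}A'_{j,s}=\rho'_{j,s}O_{j,s}-\rho_{j,s}O'_{j,s}
\end{equation}
is now known both to transmitter $j$ and to receiver $j-1$. In each of the last two slots of the round, all three transmitters are active, and transmitter $j$ sends $\Gamma_{j,s}$.

\emph{Choice of the vectors}: Let $\mathbf 1$ be the all-one row vector. The first round uses
\begin{equation}\label{e:init}
\alpha_{j,1}=\mathbf 1T_j,\qquad\alpha'_{j,1}=\mathbf 1H_{j-1,j},\qquad\beta_{j,1}=\mathbf 1.
\end{equation}
The later rounds use
\begin{align}
\alpha_{j+1,s+1}&=\alpha_{j,s}T_j+\rho_{j,s}\beta_{j+1,s},\label{e:rec1}\\
\alpha'_{j+1,s+1}&=\alpha'_{j,s}T_j+\rho'_{j,s}\beta_{j+1,s},\label{e:rec2}\\
\beta_{j,s+1}&=\alpha_{j,s}+\rho_{j,s}\beta_{j+1,s}T_j^{-1}.\label{e:rec3}
\end{align}
These vectors depend only on past states, and not on any message. Hence every transmitter can compute them.

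\emph{Decoding within a round}: Each receiver knows one of the three values $\Gamma_{j,s}$. The last two slots give it two equations in the other two values, with a determinant that is nonzero for almost all gains. Thus every receiver learns all three.

Now let $i\in\{j,j+1\}$. Let $\theta$ and $\theta'$ be the values of $G_{i,j+1}/G_{i,j}$ in the two slots of the pair $(j,j+1)$. Receiver $i$ holds $A_{j,s}+\theta B_{j+1,s}$ and $A'_{j,s}+\theta'B_{j+1,s}$. Together with $\Gamma_{j,s}$, these determine $(A_{j,s},A'_{j,s},B_{j+1,s})$ whenever $\rho'_{j,s}\theta\ne\rho_{j,s}\theta'$. This condition also holds for almost all gains.

Receiver $j-1$ belongs to the pairs $(j-1,j)$ and $(j+1,j-1)$. At the end of round $s$ it therefore knows
\begin{equation}\label{e:known}
A_{j-1,s},\ A'_{j-1,s},\ B_{j-1,s},\qquad A_{j+1,s},\ A'_{j+1,s},\ B_{j,s},\qquad O_{j,s},\ O'_{j,s}.
\end{equation}
The first three are combinations of its own symbols.

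\emph{Decoding across rounds}: For $s\le r-1$, equations (\ref{e:over}) and (\ref{e:rec1})--(\ref{e:rec3}) give
\begin{align*}
O_{j,s}-A_{j+1,s+1}&=\alpha_{j,s}v_j,\\
O'_{j,s}-A'_{j+1,s+1}&=\alpha'_{j,s}v_j,\\
B_{j,s+1}-O_{j,s}&=\rho_{j,s}\beta_{j+1,s}T_j^{-1}v_j.
\end{align*}
By (\ref{e:known}), receiver $j-1$ knows the left-hand sides. Thus it learns three combinations of its interference $v_j$. Subtracting them from the same combinations of (\ref{e:open}), it obtains three more combinations of its own symbols.

Altogether, receiver $j-1$ knows $\Phi_jm_{j-1}$, where $\Phi_j$ is the $N\times N$ matrix with rows
\begin{equation}\label{e:rows}
\begin{array}{llll}
\alpha_{j-1,s},&\alpha'_{j-1,s},&\beta_{j-1,s},&\quad1\le s\le r,\\[2pt]
\alpha_{j,s}D_j,&\alpha'_{j,s}D_j,&\beta_{j+1,s}T_j^{-1}D_j,&\quad1\le s\le r-1.
\end{array}
\end{equation}

\emph{Analysis of the rank}: The determinant of $\Phi_j$ is a polynomial in the gains and their inverses. To prove that it is nonzero almost everywhere, it suffices to find one choice of nonzero gains at which it does not vanish. This choice need not satisfy the conditions used within a round, since those were shown separately to hold almost everywhere.

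Set all gains in the rounds equal to $1$, so that $\rho_{j,s}=\rho'_{j,s}=1$. In slot $t\le N$, take nonzero numbers $(x_t,u_t,w_t)$ and set, for every $j$,
\begin{equation*}
G_{j-1,j}=u_t,\qquad G_{j-1,j+1}=-u_tx_t,\qquad G_{j-1,j-1}=u_tw_t.
\end{equation*}
Then $T_j=\mathrm{diag}(x_t)$ and $D_j=\mathrm{diag}(w_t)$ for every $j$. Each of our row vectors is now the list of values of a function of $(x,u,w)$ at the $N$ points $(x_t,u_t,w_t)$. These functions do not depend on $j$. By (\ref{e:init})--(\ref{e:rec3}), they satisfy $\alpha_1=x$, $\alpha'_1=u$, $\beta_1=1$, and
\begin{equation*}
\alpha_{s+1}=x\alpha_s+\beta_s,\qquad\alpha'_{s+1}=x\alpha'_s+\beta_s,\qquad\beta_{s+1}=\alpha_s+x^{-1}\beta_s.
\end{equation*}
With $z=x+x^{-1}$, induction gives
\begin{equation*}
\beta_s=z^{s-1},\qquad\alpha_s=xz^{s-1},\qquad\alpha'_s-\alpha_s=(u-x)x^{s-1}.
\end{equation*}
Hence a linear dependence among the $N$ functions in (\ref{e:rows}) would be an identity
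\begin{equation*}
p_1(z)+xp_2(z)+(u-x)p_3(x)+w\big[x^{-1}p_4(z)+xp_5(z)+(u-x)p_6(x)\big]=0,
\end{equation*}
where $p_1,\dots,p_6$ are polynomials, not all zero.

The coefficients of $u$ and $uw$ show that $p_3=p_6=0$. We are left with
\begin{equation*}
p_1(z)+xp_2(z)=0,\qquad p_4(z)+x^2p_5(z)=0.
\end{equation*}
Replacing $x$ by $x^{-1}$ does not change $z$. Subtracting the resulting identities from these gives $p_2=p_5=0$, and then $p_1=p_4=0$.

Thus the $N$ functions are linearly independent on $(\C\setminus\{0\})^3$. It follows that there are $N$ points at which their matrix of values is invertible. Therefore $\det\Phi_j\ne0$ for almost all gains, and the scheme is decodable. Lemma \ref{l:linear} and the limit $r\to\infty$ complete the proof.
\end{IEEEproof}

\section{EXAMPLES}\label{s:examples}

\subsection{Gauss--Markov Fading}

Let the gains be independent stationary processes with
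\begin{equation*}
G_{ij,t}=a\,G_{ij,t-1}+\sqrt{1-|a|^2}\;\xi_{ij,t},\qquad|a|<1,
\end{equation*}
where the $\xi_{ij,t}$ are i.i.d.\ $\mathcal{CN}(0,1)$. Assumptions (A1)--(A3) hold with $f=1/(\pi(1-|a|^2))$ and $\sigma^2=1$.

For every fixed $a$, a delay of one symbol lowers the DoF of the interference channel from $3/2$ to $9/7$, and that of the X channel from $4/3$ to $6/5$. Longer finite delays cause no further loss of DoF. In our upper bounds, the fading speed affects only the constant term.

\subsection{A Finite Number of Rounds}

With $r$ rounds, the scheme of Section \ref{s:ach} achieves $(18r-9)/(14r-3)$ DoF in total. Four rounds give $63/53$, which exceeds $36/31$. Five rounds give $81/67$, which exceeds $6/5$.

\subsection{Tightness of Theorem \ref{t:MAC}}

Let $A$, $A'$, and $B$ be independent Gaussian symbols of power $P$. In two slots, transmitter $1$ sends $A$ and then $A'$, while transmitter $2$ sends $B$ twice. In a third slot, transmitter $1$ sends a normalized version of the combination of $A$ and $A'$ that can be computed from $(Y_1,Y_2)$, as in (\ref{e:Gamma}).

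The noiseless outputs then have rank $2$ at one receiver and rank $3$ at the other. The two mutual informations in (\ref{e:ratio}) grow as $2\log P$ and $3\log P$. Hence the ratio $3/2$ cannot be lowered.

\section{SUMMARY}\label{s:summary}

We studied fading networks with separate transmitters, several receivers, and delayed state information. We proved that two such transmitters cannot convey more than $3/2$ times as much information to one receiver as to another, up to a term of order $\log\log P$. This inequality gives the DoF region of the X channel. Together with a recursive alignment scheme, it shows that the three-user interference channel has $9/7$ DoF. In both networks, linear schemes approach the optimal sum DoF.

The full DoF region of the three-user interference channel is not determined here. The same is true of the DoF with four or more users.

\appendices

\section{PROOF OF LEMMA \ref{l:linear}}\label{a:linear}

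Let $d=\max_jd_j$. Divide time into frames of $d\tau$ slots. In each frame run $d$ interleaved copies of the scheme, so that consecutive slots of one copy are $d$ symbols apart. Every transmitter then knows the states of all earlier slots of that copy. These states have a joint density, so each copy is decodable with probability one.

In each slot, let all transmitters scale their signals by a common positive factor, chosen so that every coefficient vector has norm at most one. This factor depends only on past states, and the receivers can undo it.

Let $N_0=\sum_kN_k$. Treat each symbol position of each copy, across the frames, as a separate stream. Encode it with a codebook of average power at most $P/N_0$. By the Cauchy--Schwarz inequality, the power constraints are met.

Each receiver applies its linear decoding map to the noisy outputs. For each of its streams, it obtains the transmitted symbol plus Gaussian noise, with no interference. The noise variance $\kappa$ is a function of the states in the frame, and it is finite almost surely. By adding noise we may assume that $\kappa\ge1$.

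By (A3), the sequence of these variances is stationary and ergodic, and the receiver knows it. The coding theorem for fading channels with receiver CSI \cite{GV} shows that the stream supports every rate below $\E\log(1+P/(N_0\kappa))$ bits per frame. Fatou's lemma gives
\begin{equation*}
\liminf_{P\to\infty}\frac{\E\log(1+P/(N_0\kappa))}{\log P}\ge1 .
\end{equation*}
Message $k$ has $dN_k$ streams in $d\tau$ slots, which proves the lemma.

\section{PROOF OF THEOREM \ref{t:X}}\label{a:X}

\subsection{Converse of Theorem \ref{t:X}}

Let $\mathbf M_i=(M_{i1},M_{i2})$ be the messages for receiver $i$, and let $\Lambda=I(\mathbf M_2;Y_1^n|\mathbf M_1,S^n)$. As in (\ref{e:R1}),
\begin{equation}\label{e:XR1}
n(R_{11}+R_{12})\le n(\log P+c)-\Lambda+o(n).
\end{equation}
For each fixed value of $\mathbf M_1$, the input $X_{j,t}$ is a function of $(M_{2j},S^{t-1})$. We apply Theorem \ref{t:MAC} for each value and average, using the concavity of $\lambda(\cdot)$. With Fano's inequality, this gives
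\begin{align}
n(R_{21}+R_{22})&\le I(\mathbf M_2;Y_2^n|\mathbf M_1,S^n)+o(n)\nonumber\\
&\le\tfrac32\Lambda+n\big(7\lambda(2P)+c\big)+o(n).\label{e:XR2}
\end{align}
By Fano's inequality and Lemma \ref{l:single}, we also have
\begin{align}
nR_{21}&\le I(M_{21};Y_2^n|\mathbf M_1,M_{22},S^n)+o(n)\nonumber\\
&\le I(M_{21};Y_1^n|\mathbf M_1,M_{22},S^n)+cn+o(n)\nonumber\\
&\le\Lambda+cn+o(n),\label{e:XR3}
\end{align}
and the same bound holds for $R_{22}$.

Substitute these three lower bounds on $\Lambda$ into (\ref{e:XR1}), and divide by $n\log P$. Letting $n\to\infty$ and then $P\to\infty$ gives (\ref{e:X1}). Exchanging the receivers gives (\ref{e:X2}). Finally, (\ref{e:XR1}), (\ref{e:XR2}), and their counterparts for the other receiver give $5C_\Sigma(P)\le6\log P+28\lambda(2P)+c$.

\subsection{Achievability of Theorem \ref{t:X}}

We use the scheme of \cite{GMK}, with unequal numbers of symbols. Let transmitter $j$ have $N_{ij}$ symbols for receiver $i$. Assume that $N_i=N_{i1}+N_{i2}$ is divisible by $3$, and put
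\begin{equation*}
e_i=\min\{N_{i1},\ N_{i2},\ N_i/3\}.
\end{equation*}
Among the symbols for receiver $i$, form $e_i$ disjoint triples, each containing symbols of both transmitters. To do so, take $e_i$ symbols from each transmitter and any $e_i$ further symbols. Send each of the remaining $N_i-3e_i$ symbols in a slot of its own.

Send each triple in two slots, as in (\ref{e:over}). For each triple, equation (\ref{e:Gamma}) gives a combination $\Gamma$ that is known to one transmitter and to the unintended receiver. Once the intended receiver learns $\Gamma$, it can decode the triple for almost all gains.

Finally, use $\max\{e_1,e_2\}$ slots. In each of them, send one outstanding $\Gamma$ for each receiver that still needs one. If both belong to the same transmitter, it sends their sum. Each receiver cancels the combination that it knows and obtains the other.

The scheme is decodable, and its length is
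\begin{equation*}
(N_1-e_1)+(N_2-e_2)+\max\{e_1,e_2\}=\max\{N_1+(N_2-e_2),\ N_2+(N_1-e_1)\}.
\end{equation*}
Note that $N_i-e_i=\max\{N_{i1},N_{i2},\frac23N_i\}$. Given a rational point that satisfies (\ref{e:X1}) and (\ref{e:X2}), choose $\tau$ such that all the numbers $N_{ij}=\tau\eta_{ij}$ are integers divisible by $3$. The length of the scheme is then at most $\tau$, so the point is in the DoF region by Lemma \ref{l:linear}. Taking the closure gives the whole region. The point with all $\eta_{ij}=3/10$ has sum $6/5$.

\begin{thebibliography}{99}

\bibitem{GV} A.~J. Goldsmith and P.~P. Varaiya, ``Capacity of fading channels with channel side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~6, 1997.

\bibitem{Vis} H.~Viswanathan, ``Capacity of Markov channels with receiver CSI and delayed feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~2, 1999.

\bibitem{BSP} U.~Basher, A.~Shirazi, and H.~Permuter, ``Capacity region of finite state multiple-access channel with delayed state information at the transmitters,'' arXiv:1101.2389, 2011.

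\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{JS} S.~A. Jafar and S.~Shamai, ``Degrees of freedom region of the MIMO X channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, 2008.

\bibitem{MJS} H.~Maleki, S.~A. Jafar, and S.~Shamai, ``Retrospective interference alignment over interference networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~6, no.~3, 2012.

\bibitem{GMK} A.~Ghasemi, A.~S. Motahari, and A.~K. Khandani, ``On the degrees of freedom of X channel with delayed CSIT,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.

\bibitem{AGK} M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.

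\bibitem{KC} M.~G. Kang and W.~Choi, ``Ergodic interference alignment with delayed feedback,'' \emph{IEEE Signal Process. Lett.}, vol.~20, no.~5, 2013.

\bibitem{LAS} S.~Lashgari, A.~S. Avestimehr, and C.~Suh, ``Linear degrees of freedom of the X-channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

\bibitem{KA} D.~T.~H. Kao and A.~S. Avestimehr, ``Linear degrees of freedom of the MIMO X-channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.

\bibitem{Mar} J.~M. Marstrand, ``Some fundamental geometrical properties of plane sets of fractional dimensions,'' \emph{Proc. London Math. Soc.}, ser.~3, vol.~4, 1954.

\bibitem{Kau} R.~Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, 1968.

\bibitem{FH} K.~J. Falconer and J.~D. Howroyd, ``Packing dimensions of projections and dimension profiles,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~121, 1997.

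\bibitem{DJ} A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.

\end{thebibliography}

\end{document}
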